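\documentclass[centertags, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\mr}{{\mathbb R}}
\newcommand{\mn}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bdd}{\mathcal{B}}

\begin{document}

\title[Eigenvalues via one volume comparison]{Eigenvalues of compactly perturbed operators via one volume comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Hansmann's bounds on the number of discrete eigenvalues of $A+K$, where $A$ is a bounded operator on a Banach space and the entropy numbers of $K$ lie in weak $l_p$. The hypotheses and the constants are unchanged. The proof projects one inclusion of sets onto a spectral subspace and compares volumes. It needs neither Carl's inequality nor Rota's operator model.
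\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a bounded operator on a complex Banach space, with spectral radius $r(A)$. Adding a compact operator $K$ can create eigenvalues of modulus larger than $r(A)$, and one would like to know how many. For $s>r(A)$ we write $n_{A+K}(s)$ for the total algebraic multiplicity of the discrete eigenvalues $\lambda$ of $A+K$ with $|\lambda|>s$.

Demuth, Hanauska, Hansmann and Katriel \cite{DHHK} bounded this quantity in terms of the approximation numbers of $K$, using determinants and Jensen's formula; see also \cite{H16}. Hansmann \cite{H} then showed that it is enough to control the \emph{entropy numbers} $e_j(K)$. Suppose that $p>0$ and $\|K\|_{p,\infty}:=\sup_j j^{1/p}e_j(K)<\infty$. His main result \cite[Theorem 2]{H} states that
\begin{equation}\label{eq:main}
 n_{A+K}(s) \leq C_p \left( \inf_{r(A)<r<s} \frac{s\,M_A^p(r)}{(s-r)^{p+1}} \right) \|K\|_{p,\infty}^p, \qquad s>r(A),
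\end{equation}
where
\begin{equation}\label{eq:const}
 C_p:=\frac{\ln(2)}{2}\,\frac{(p+1)^{p+1}}{p^p}, \qquad M_A(r):=\sup_{k\in\mn_0}\frac{\|A^k\|}{r^k}.
\end{equation}

The only earlier proof of (\ref{eq:main}) that we know of is the one in \cite{H}, and it has three layers. The first, quoted there from the literature, is Carl's inequality between eigenvalues and entropy numbers \cite{C,CT}, in Zem\'anek's version for non-compact operators \cite{Z}. Its standard proof is a volume estimate which loses a factor $2$, followed by a limiting argument with powers of the operator which wins this factor back. In the second layer, Carl's inequality for $A+K$ is turned into a counting estimate for $s>\|A\|$ by coupling the index of the entropy number to that of the eigenvalue. In the third, Rota's model \cite{R} is used to move $A$ and $K$ to a space of vector-valued sequences, where that estimate applies for $s>r(A)$.

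Here we obtain (\ref{eq:main}) directly from the definition of the entropy numbers. For a suitable convex set $U$, the image $(A+K)U$ is covered by a controlled number of translates of $tU$, where $t<s$. This remains true after we apply the Riesz projection belonging to the eigenvalues to be counted. If there are $n$ of them, then $A+K$ multiplies volumes in the range of the projection by at least $s^{2n}$, whereas dilation by $t$ multiplies them by $t^{2n}$. This bounds $n$. The point is to \emph{project} $U$ onto the spectral subspace instead of intersecting it with that subspace: no factor $2$ is lost, so no limiting argument is needed. The origins of the individual ingredients are recorded in Remark~\ref{rem:credit}.

Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:main} we prove (\ref{eq:main}), and then read off from the same proof the refined bound of \cite[Theorem 1]{H} and an estimate for eigenvalue sums.

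\section{Preliminaries}\label{sec:prelim}

Let $X$ be a complex Banach space, $B$ its closed unit ball and $\bdd(X)$ the algebra of bounded operators on $X$. Sums and multiples of sets are taken elementwise. Thus $aU+bU=(a+b)U$ whenever $U$ is convex and $a,b\geq 0$.

\subsection{Eigenvalues and volume}
A \emph{discrete eigenvalue} of $T\in\bdd(X)$ is an isolated point of the spectrum whose Riesz projection has finite rank, and this rank is its \emph{algebraic multiplicity}; see \cite[Chapters I and II]{GGK}. Take a non-empty finite set of discrete eigenvalues, list it with multiplicities as $\lambda_1,\ldots,\lambda_n$, and let $P$ be its Riesz projection. Then $P$ is bounded, $PT=TP$, the space $\ran(P)$ has dimension $n$, and the restriction of $T$ to $\ran(P)$ has determinant $\lambda_1\cdots\lambda_n$. The real determinant of a complex linear map is the squared modulus of its complex determinant. Hence Lebesgue measure on $\ran(P)\cong\mr^{2n}$ satisfies
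\begin{equation}\label{eq:vol}
 \vol(TD)=|\lambda_1\cdots\lambda_n|^2\vol(D)
\end{equation}
for all measurable, and in particular for all convex, sets $D\subset\ran(P)$.

\subsection{Entropy numbers}
For $K\in\bdd(X)$ and $j\in\mn$ let
$$ e_j(K):=\inf\{\eps>0 : KB\subset Y+\eps B \text{ for some } Y\subset X \text{ with } \#Y\leq 2^{j-1}\}. $$
This sequence is non-increasing. For $p>0$, the class $\mathcal S^{(e)}_{p,\infty}(X)$ consists of those $K$ for which $\|K\|_{p,\infty}=\sup_j j^{1/p}e_j(K)$ is finite.

\section{Eigenvalues of the perturbed operator}\label{sec:main}

\begin{convention}
From now on $A\in\bdd(X)$, and $r\geq0$ and $M\geq1$ are numbers such that
\begin{equation}\label{eq:growth}
 \|A^k\|\leq Mr^k \quad \text{for all } k\in\mn_0 \qquad (\text{with } 0^0=1).
\end{equation}
\end{convention}

One admissible choice is $r=\|A\|$ and $M=1$. Another is any $r>r(A)$ together with $M=M_A(r)$, which is finite by the spectral radius formula.

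\begin{thm}\label{thm:1}
Let $p>0$ and $K\in\mathcal S^{(e)}_{p,\infty}(X)$. Then
\begin{equation}\label{eq:t}
 n_{A+K}(s)\leq\frac{\ln(2)}{2}\,\frac{M^p\|K\|_{p,\infty}^p}{\ln(s/t)\,(t-r)^p}, \qquad r<t<s,
\end{equation}
and consequently, with $C_p$ from (\ref{eq:const}),
\begin{equation}\label{eq:s}
 n_{A+K}(s)\leq C_p\,\frac{s\,M^p}{(s-r)^{p+1}}\,\|K\|_{p,\infty}^p, \qquad s>r.
\end{equation}
\end{thm}

Taking $M=M_A(r)$ in (\ref{eq:s}) and passing to the infimum over $r\in(r(A),s)$ gives (\ref{eq:main}). The second estimate stated in \cite[Theorem 2]{H} is the case $r=(s+r(A))/2$.

\begin{proof}[Proof of Theorem \ref{thm:1}]
Put $T=A+K$ and $\eps=(t-r)/M$, and let $m$ be the number of indices $j$ with $e_j(K)\geq\eps$. Then $m\leq\eps^{-p}\|K\|_{p,\infty}^p$. Since $e_{m+1}(K)<\eps$, we have $KB\subset Y+\eps B$ for a set $Y$ of at most $2^m$ points. The convex set
$$ U:=\{x\in X : \|A^kx\|\leq r^k \text{ for all } k\in\mn_0\} $$
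satisfies $U\subset B$ and $AU\subset rU$ by its definition, and $B\subset MU$ by (\ref{eq:growth}). Therefore
\begin{equation}\label{eq:cover}
 TU\subset AU+KB\subset rU+Y+\eps MU=Y+tU.
\end{equation}

Let $P$ be the Riesz projection of a non-empty finite set of discrete eigenvalues of $T$, listed with multiplicities as $\lambda_1,\ldots,\lambda_n$. The set $D:=PU$ is convex and bounded and contains $M^{-1}B\cap\ran(P)$, so $0<\vol(D)<\infty$. Applying $P$ to (\ref{eq:cover}) gives $TD\subset PY+tD$. We take volumes, use (\ref{eq:vol}) and cancel $\vol(D)$:
\begin{equation}\label{eq:prod}
 |\lambda_1\cdots\lambda_n|^2\leq 2^m\,t^{2n}.
\end{equation}
If all $\lambda_i$ have modulus larger than $s$, it follows that
$$ 2n\ln(s/t)\leq m\ln(2)\leq\ln(2)\,\eps^{-p}\|K\|_{p,\infty}^p. $$
As this holds for every finite set of such eigenvalues, (\ref{eq:t}) is proved. For (\ref{eq:s}) take $t=(ps+r)/(p+1)$, so that
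\[
 t-r=\frac{p(s-r)}{p+1} \qquad\text{and}\qquad \ln(s/t)\geq 1-\frac ts=\frac{s-r}{(p+1)s}. \qedhere
\]
\end{proof}

\begin{rem}\label{rem:credit}
(i) Bounding eigenvalues by comparing the volumes in a covering is the idea behind the inequalities of Carl \cite{C} and of Carl and Triebel \cite{CT}, and for $r=0$, $M=1$ estimate (\ref{eq:prod}) is a form of the latter. The usual proof (see, e.g., \cite[Section 1.3.4]{ET}) works with the section $B\cap E$, where $E$ is a finite dimensional invariant subspace. The centers of the covering balls need not lie in $E$, and moving them there doubles the radius. In our setting this would confine us to $s>2r$. The factor $2$ is usually removed by applying the estimate to $T^k$, using the multiplicativity of the entropy numbers and letting $k\to\infty$. In the proof above the centers $PY$ lie in the subspace automatically. The norm of $P$ may be very large, but it plays no role, because the same set $D$ occurs on both sides.

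(ii) Projecting onto an unstable subspace before comparing volumes is a known device in finite dimensional control theory; see Colonius and Kawan \cite{CK}.

(iii) For $r>0$ the set $U$ is the unit ball of the classical adapted norm $\sup_k r^{-k}\|A^kx\|$; see Rota and Strang \cite{RS}. The same norm is implicit in the version of Rota's model used in \cite{H}, and the idea of bringing in $M_A(r)$ by such a change of norm is taken from there.

(iv) The denominator in (\ref{eq:t}) also arises, from Jensen's formula, in \cite[Section 4]{DHHK}. The factor $(p+1)^{p+1}/p^p$ and the optimal value of $t$ used below go back to that paper.
\end{rem}

Nothing more is needed for (\ref{eq:main}). For $s>\|A\|$, \cite[Theorem 1]{H} consists of (\ref{eq:s}) with $r=\|A\|$, $M=1$, and of a slightly sharper bound, which is just another choice of $t$ in (\ref{eq:t}). To state it, for $x\in[0,1)$ let $w\in[0,1/p)$ be the solution of $we^w=\frac1p e^{1/p}x$ (a value of the Lambert function), and put
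$$ \Phi_p(x):=\frac{w^p}{(1/p-w)^{p+1}x^p} \quad (0<x<1), \qquad \Phi_p(0):=pe. $$
The sharper bound is the case $r=\|A\|$, $M=1$ of the next corollary.

\begin{cor}\label{cor:1}
Let $p>0$ and $K\in\mathcal S^{(e)}_{p,\infty}(X)$. Then
$$ n_{A+K}(s)\leq\frac{\ln(2)}{2}\,\frac{\Phi_p(r/s)}{s^p}\,M^p\|K\|_{p,\infty}^p, \qquad s>r. $$
\end{cor}

\begin{proof}
Let $w$ correspond to $x=r/s$ and take $t=se^{w-1/p}$ in (\ref{eq:t}). Then $r=pwt$, so $r<t<s$ and
$$ \ln(s/t)\,(t-r)^p=(pt)^p(1/p-w)^{p+1}=s^p/\Phi_p(x). $$
The last equality uses $pt=sx/w$ if $x>0$, and $w=0$, $t=se^{-1/p}$ if $x=0$.
\end{proof}

Since (\ref{eq:prod}) controls the product of the eigenvalues and not only their number, it also yields a bound on sums.

\begin{cor}\label{cor:2}
Let $p>0$ and let $K\in\bdd(X)$ satisfy $(e_j(K))\in l_p$. Summing over the discrete eigenvalues of $A+K$, with multiplicities, we have
$$ \sum_{|\lambda|>r}\frac{(|\lambda|-r)^{p+1}}{|\lambda|}\leq\frac{(p+1)\ln(2)}{2}\,M^p\sum_{j=1}^\infty e_j(K)^p. $$
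\end{cor}

\begin{proof}
Note that $K\in\mathcal S^{(e)}_{p,\infty}(X)$. For $u>0$ we apply (\ref{eq:prod}), with $t=r+u$, to the finite sets of discrete eigenvalues of modulus larger than $t$. Taking logarithms, we get
$$ \sum_{|\lambda|>r+u}\frac{|\lambda|-r-u}{|\lambda|}\leq\sum_{|\lambda|>r+u}\ln\frac{|\lambda|}{r+u}\leq\frac{\ln(2)}{2}\,\#\{j : Me_j(K)\geq u\}. $$
Now multiply by $pu^{p-1}$ and integrate term by term over $u>0$, using that $\int_0^d(d-u)\,pu^{p-1}\,du=d^{p+1}/(p+1)$ for $d=|\lambda|-r$.
\end{proof}

\end{document}
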